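\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{rem}{\par\smallskip\noindent{\bf Remark:\ }}{\par\smallskip}
\begin{document}

\begin{center}
{\bf\Large The order of the Euler class of $\SL_n$ over a ring of integers}\\
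\vspace{0.5cm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\section*{Introduction}

This paper determines the exact order of the Euler class of
$\SL_n(\Oh_F)$ for every number field $F$ and every $n\ge 3$. The answer is
the number $w_n(F)=\#H^0(F,\Q/\Z(n))$. In particular, for even $n\ge4$ the
Euler class of $\SL_n(\Z)$ has order equal to the denominator of
$\frac12\zeta(1-n)$.

The problem goes back to Sullivan \cite{Su}, who showed in 1975 that a
vector bundle with structure group $\SL_n(\Z)$ has a torsion Euler class.
For even $n$ let $E_n$ be the denominator of $\zeta(1-n)=-B_n/n$.
Sullivan's argument shows that $2E_n$ kills the class. Eckmann and Mislin
\cite{Ec-Mi1} then proved that the best bound for rational representations
of \emph{finite} groups is $E_n$, and treated finite groups over other real
fields in \cite{Ec-Mi2}. This leaves two possibilities, $E_n$ and $2E_n$,
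for the order of the universal class. For $n=2$ the order is $E_2=12$. To
our knowledge the question has remained open for all even $n\ge4$. We show
that the case $n=2$ is the exception, and that Sullivan's bound is attained
in all other cases.

A similar factor $2$ occurs for Chern classes. Grothendieck \cite{Gr} proved
that $w_i(F)$ kills the profinite $i$-th Chern class of any representation
over $F$. By \cite{Ec-Mi3}, finite groups do not attain this bound if $F$
has a real place and $i$ is even. For the stable group $\SL(\Z)$ the orders
were found by Arlettaz, Ausoni, Mimura and Yagita \cite{AAMY}, following
\cite{Ar}. They use the mod $2$ cohomology of $\SL(\Z)$, whose computation
rests on the Milnor conjecture. The Euler class is unstable, so it is not
covered by this computation. Our method also gives the orders of the Chern
classes, over all number fields and already in the unstable range.

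For the upper bound we work on the universal bundle of real tori. With
$p$-power torsion coefficients, the trace for multiplication by $p$ is
nilpotent on the cohomology of a torus below the top degree. This is the
computation by which Kings \cite[3.3.2]{Ki} finds the higher direct images
of the logarithm sheaf of an elliptic curve; for real tori see \cite{BKL}.
It is the covariant form of Sullivan's argument, whose relation to
Eisenstein classes is explained in \cite{BCG}. We apply it to the
$\lf$-torsion points, for primes $\lf$ of $F$.

The new ingredient is the lower bound, where finite subgroups do not
suffice. Take a cyclic $p$-subgroup of order $M$ whose subgroup of order
$f>1$ is central. The weighted projective line with weights $f$ and $M$ has
these two groups as isotropy groups, but its higher even cohomology groups
are cyclic of order $fM$. It is simply connected and so carries no
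interesting flat bundle. We therefore attach handles to it. This leaves the
even cohomology unchanged, and because $\SL_n(\Oh_F)$ is perfect, the new
space maps to $B\SL_n(\Oh_F)$. The Euler class pulls back to a generator,
and we gain the factor $f$.\\

The paper is arranged as follows. Section one contains the definitions, the
main theorem \ref{main} and the three results which we quote from the
literature. Section two proves the upper bound. Section three, which is
purely topological and does not depend on section two, constructs the
weighted projective line with handles. In section four we write down the
required elements of finite order and finish the proof.

\section{The Euler class of $\SL_n(\Oh_F)$}

We first fix the notation and state the main theorem. Then we list the
known results on which the proof depends.

\subsection{The numbers $w_n(F)$ and the main theorem}

\subsubsection{Euler classes of representations}

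Let $\Gamma$ be a discrete group and $W$ an oriented real representation of
dimension $m$, on which $\Gamma$ acts with positive determinant. We write
\[
e(W)\in H^m(\Gamma,\Z)
\]
for the Euler class of the bundle $E\Gamma\times_\Gamma W\to B\Gamma$. Its
order does not depend on the orientation. The Euler class is multiplicative
in direct sums, reduces modulo $2$ to the top Stiefel--Whitney class, and is
the top Chern class if $W$ is complex. We say that a group acts
\emph{freely} on $W$ if it acts freely on $W\smallsetminus0$.

\begin{lemma}\label{cyclic}
Let $C\ne1$ be a finite cyclic group acting freely on $W$, where
$\dim W=2k>0$. Then $e(W)$ generates $H^{2k}(C,\Z)\cong\Z/\#C$.
\end{lemma}
\begin{proof}
We have $H^*(C,\Z)=\Z[x]/(\#C\cdot x)$ with $\deg x=2$. The representation
$W$ is a sum of $k$ faithful complex characters, and the first Chern class
of each of them generates $H^2(C,\Z)$.
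\end{proof}

Let $F$ be a number field of degree $d$ with ring of integers $\Oh_F$. For
an infinite place $v$ let $V_v:=F_v^n$, viewed as a real representation of
$\SL_n(\Oh_F)$, and put
\[
V:=\Oh_F^n\otimes_\Z\R=\bigoplus_{v\mid\infty}V_v .
\]

\begin{defn}
The {\em Euler class} of $\SL_n(\Oh_F)$ is
\[
e_{F,n}:=e(V)\in H^{nd}(\SL_n(\Oh_F),\Z).
\]
For an embedding $\sigma:F\to\C$ we denote by
$c_i(\sigma,N)\in H^{2i}(\SL_N(\Oh_F),\Z)$ the $i$-th Chern class of the
representation $\C^N$ given by $\sigma$.
\end{defn}

\subsubsection{The numbers $w_n(F)$}

Let $w_n(F)$ be the largest integer $w$ such that $\Gal(F(\mu_w)/F)$ has
exponent dividing $n$. If $\Delta_p\subset\Z_p^*$ is the image of the
$p$-adic cyclotomic character of $F$, then
\[
v_p(w_n(F))=\min_{c\in\Delta_p}v_p(c^n-1).
\]
It is classical that $w_n(\Q)$ is $2$ for odd $n$, and is the denominator
$2E_n$ of $B_n/2n$ for even $n$.

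\begin{lemma}\label{wlemma}
Let $p$ be a prime, $q$ the $p$-part of $w_n(F)$, and $p^a$ the number of
$p$-power roots of unity in $F$.\\
i) There is a prime $\lf\nmid p$ of $F$ such that the $p$-part of
$\Norm\lf^n-1$ is $q$.\\
ii) If $p^a>2$, then $q=p^{a+v_p(n)}$.\\
iii) If $p^a=2$, then $q=2$ for odd $n$, and $8\mid q$ for even $n$.
\end{lemma}
\begin{proof}
For every $\lf\nmid p$ we have $\Norm\lf\in\Delta_p$, so $q$ divides
$\Norm\lf^n-1$. Some element of $\Gal(F(\mu_{pq})/F)$ has nontrivial $n$-th
power. By Chebotarev's theorem it is the Frobenius of a prime $\lf\nmid p$,
and this gives i). If $p^a>2$, the group $1+p^a\Z_p$ is isomorphic to
$\Z_p$. Its closed subgroup $\Delta_p$ is not contained in
$1+p^{a+1}\Z_p$, so $\Delta_p=1+p^a\Z_p$ and ii) follows. If $p^a=2$, then
$\Delta_2$ contains an element $\equiv3\pmod 4$, and all odd squares are
$\equiv1\pmod 8$. This gives iii).
\end{proof}

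\subsubsection{The main theorem}

\begin{thm}\label{main}
Let $F$ be a number field.\\
a) For $n\ge3$ the Euler class $e_{F,n}$ has order exactly $w_n(F)$.\\
b) Let $N\ge i\ge3$, or let $i=2$ and $N\ge4$. Then for every embedding
$\sigma:F\to\C$ the Chern class $c_i(\sigma,N)$ has order exactly
$w_i(F)$.\\
c) The order of $e_{F,2}$ is $w_2(F)$ or $\frac12w_2(F)$. It is $w_2(F)$ if
$\SL_2(\Oh_F)$ is perfect.
\end{thm}

Taking $F=\Q$ in part a) we obtain:

\begin{cor}\label{overZ}
For even $n\ge4$, the order of the Euler class in $H^n(\SL_n(\Z),\Z)$ is the
denominator of $B_n/2n$. For $n=4,6,8,10,12$ it is
$240,\ 504,\ 480,\ 264,\ 65520$.
\end{cor}

\begin{rem}
i) For even $n\ge4$ the class $E_n\cdot e_{\Q,n}$ is therefore nonzero,
although by \cite{Ec-Mi1} it vanishes on every finite subgroup of
$\SL_n(\Z)$.\\
ii) Both values in part c) occur. As $H^2(\SL_2(\Z),\Z)=\Z/12$, the order
for $\Q$ is $\frac12w_2(\Q)$. For $F=\Q(\sqrt5)$ the ring $\Oh_F$ is
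Euclidean and has a unit $u$ such that $u^2-1$ is a unit. So
$\SL_2(\Oh_F)$ is generated by elementary matrices, these are commutators,
and the order is $w_2(F)=120$. We do not decide between the two values when
$\SL_2(\Oh_F)$ is not perfect.
\end{rem}

The proof treats one prime $p$ at a time. For the lower bound, finite
abelian subgroups suffice unless $p$ divides the order of the centre of
$\SL_n(\Oh_F)$. The remaining primes are exactly those to which the
construction of section \ref{sechandles} applies.

\subsection{Review of known results}

Apart from Chebotarev's theorem and standard algebraic topology, we use the
following three theorems. The last one is needed only for part b) of
theorem \ref{main}.

\begin{thm}[{\cite[11.1]{Bo-Se}}]\label{fg}
The groups $H^j(\SL_n(\Oh_F),\Z)$ are finitely generated for all $j$.
\end{thm}

\begin{thm}[{\cite[corollary 4.3]{BMS}}]\label{perfect}
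For $n\ge3$ the group $\SL_n(\Oh_F)$ is generated by elementary matrices.
In particular it is perfect.
\end{thm}

\begin{thm}[{\cite[\S4]{Gr}, see also \cite{Ec-Mi4}}]\label{groth}
Let $\Gamma$ be a discrete group, $\rho:\Gamma\to\GL_N(F)$ a representation
and $\sigma:F\to\C$ an embedding. For all $i,m\ge1$, the image of
$c_i(\sigma\circ\rho)$ in $H^{2i}(\Gamma,\Z/m)$ is killed by $w_i(F)$.
\end{thm}

\section{The upper bound}

In this section we show that $w_n(F)$ kills $e_{F,n}$. The main point is
that, with $p$-power torsion coefficients, a torsion section of order prime
to $p$ of a torus bundle has the same class as the zero section. The method
is that of \cite{Su}, written with trace maps as in \cite[3.3.2]{Ki} and
\cite{BKL}.

\subsection{Trace maps on torus bundles}

\subsubsection{Classes of sections}

Let a group $\Gamma$ act with determinant $1$ on an oriented lattice $L$ of
rank $m\ge1$. Put $L_\R:=L\otimes\R$ and $T:=L_\R/L$, and consider the
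bundle
\[
\pi:X:=E\Gamma\times_\Gamma T\to B\Gamma
\]
over a CW model of $B\Gamma$. Fix the coefficient ring $\Lambda:=\Z/p^r$.

A point $t\in T$ fixed by $\Gamma$ gives a section $t:B\Gamma\to X$. A
fibrewise tubular neighbourhood of this section is isomorphic to
$E\Gamma\times_\Gamma L_\R$, and its Thom class defines a class
\[
\cl(t)\in H^m(X,\Lambda).
\]
This class restricts to the orientation class on each fibre, and
\begin{equation}\label{pullbacks}
t^*\cl(t)=e(L_\R),\qquad t^*\cl(t')=0\quad\text{for fixed points }t'\ne t .
\end{equation}

For an integer $b\ge1$, multiplication by $b$ is a finite covering
$[b]:X\to X$ over $B\Gamma$. We denote its trace (or transfer) map on
$H^*(X,\Lambda)$ by $[b]_*$. The covering maps a small tubular neighbourhood
of $t$ homeomorphically onto one of $bt$, and it preserves the orientation
of the fibres. Hence
\begin{equation}\label{tracecl}
[b]_*\cl(t)=\cl(bt).
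\end{equation}

\subsubsection{Nilpotence of the trace}

\begin{lemma}\label{nilpotent}
Suppose that $p^r\mid b$. If $\delta\in H^m(X,\Lambda)$ restricts to zero on
the fibre $T$, then $([b]_*)^m\delta=0$.
\end{lemma}
\begin{proof}
On the torsion free group $H^j(T,\Z)$ we have $[b]^*=b^j$ and
$[b]_*[b]^*=b^m$. So $[b]_*$ is multiplication by $b^{m-j}$ on
$H^j(T,\Z)$, and therefore on $H^j(T,\Lambda)$.

The trace comes from an endomorphism of $R\pi_*\Lambda$, so it acts on the
Leray spectral sequence of $\pi$. Let
\[
H^m(X,\Lambda)=\mathrm{Fil}^0\supset\mathrm{Fil}^1\supset\ldots\supset
\mathrm{Fil}^{m+1}=0
\]
be the associated filtration. Then $\mathrm{Fil}^1$ is the kernel of the
restriction to $T$, and $\mathrm{Fil}^i/\mathrm{Fil}^{i+1}$ is a subquotient
of $H^i(\Gamma,H^{m-i}(T,\Lambda))$. On this subquotient $[b]_*$ acts by
$b^i$, which is zero for $i\ge1$. Thus $([b]_*)^m$ maps $\mathrm{Fil}^1$
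into $\mathrm{Fil}^{m+1}$.
\end{proof}

\subsection{Pull-back along torsion sections}

\begin{prop}\label{orbit}
Let $S\subset T\smallsetminus0$ be a finite $\Gamma$-stable set of torsion
points of order prime to $p$. Then $\#S\cdot e(L_\R)=0$ in
$H^m(\Gamma,\Z/p^r)$ for all $r$.
\end{prop}
\begin{proof}
Suppose first that $S=\{t\}$. Choose a power $b$ of $p$ with $p^r\mid b$ and
$bt=t$. The class $\delta:=\cl(t)-\cl(0)$ vanishes on the fibre and is fixed
by $[b]_*$, by (\ref{tracecl}). Lemma \ref{nilpotent} gives $\delta=0$, and
then $e(L_\R)=t^*\delta=0$ by (\ref{pullbacks}).

In general, this shows that $e(L_\R)$ restricts to zero on the stabilizer
$\Gamma_t$ of each $t\in S$. Applying the corestriction we get
$[\Gamma:\Gamma_t]\,e(L_\R)=0$. Now sum over the orbits in $S$.
\end{proof}

\begin{cor}\label{upper}
For all $n\ge2$ we have $w_n(F)\,e_{F,n}=0$.
\end{cor}
\begin{proof}
Let $p$ be a prime and choose $\lf$ as in lemma \ref{wlemma} i). Apply the
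proposition to $\Gamma=\SL_n(\Oh_F)$, $L=\Oh_F^n$ and
$S=(\lf^{-1}L/L)\smallsetminus0$. It shows that $(\Norm\lf^n-1)e_{F,n}$ is
divisible by every power of $p$ in $H^{nd}(\Gamma,\Z)$. This group is
finitely generated by theorem \ref{fg}, so $(\Norm\lf^n-1)e_{F,n}$ has
finite order prime to $p$. Hence $e_{F,n}$ has finite order, and the
$p$-part of this order divides $w_n(F)$.
\end{proof}

\section{The weighted projective line with handles}\label{sechandles}

Here we construct the space on which the Euler class will be detected. We
first cut a weighted projective line into two pieces, and then replace a
disc in one of them by a surface. Throughout this section $f$ and $M$ are
powers of a prime $p$ with $1<f\le M$, and cohomology has coefficients in
$\Z$.

\subsection{The weighted projective line}

Let the circle $S^1$ act on the unit sphere $S^3\subset\C^2$ by
\[
\lambda\cdot(z_1,z_2)=(\lambda^fz_1,\lambda^Mz_2).
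\]

\begin{defn}
The {\em weighted projective line} with weights $f$ and $M$ is the Borel
construction $\Ph:=ES^1\times_{S^1}S^3$.
\end{defn}

\begin{lemma}\label{cohP}
For $k\ge2$ the group $H^{2k}(\Ph)$ is cyclic of order $fM$.
\end{lemma}
\begin{proof}
Write $H^*(BS^1)=\Z[x]$. The space $\Ph$ is the sphere bundle of a sum of
two complex line bundles on $BS^1$ with first Chern classes $fx$ and $Mx$.
The Gysin sequence gives $H^*(\Ph)=\Z[x]/(fMx^2)$.
\end{proof}

We cut $S^3$ into the invariant solid tori $|z_1|\le|z_2|$ and
$|z_1|\ge|z_2|$. The first retracts equivariantly onto the orbit $z_1=0$,
which is $S^1/\mu_M$. Its Borel construction $\Ph_0$ is therefore a model of
$B\mu_M$. On the second put $u:=z_1/|z_1|$. The map
\[
(z_1,z_2)\mapsto(u,\sqrt2\,z_2u^{-M/f})
\]
identifies it with $(S^1/\mu_f)\times D$, where $D$ is the closed unit disc
with trivial action. With $B\mu_f=ES^1/\mu_f$ we obtain
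\begin{equation}\label{decomp}
\Ph=\Ph_0\cup_{B\mu_f\times\partial D}(B\mu_f\times D).
\end{equation}
On fundamental groups, the inclusion $B\mu_f\times\partial D\subset\Ph_0$
induces a homomorphism
\begin{equation}\label{gamma}
\mu_f\times\Z\to\mu_M,\qquad(\xi,j)\mapsto\xi\gamma^j
\end{equation}
for some $\gamma\in\mu_M$. Indeed, on the first factor it is induced by an
equivariant map $S^1/\mu_f\to S^1/\mu_M$, so it is the inclusion. The value
of $\gamma$ will not matter.

\subsection{Maps to classifying spaces}

\subsubsection{Attaching handles}

\begin{thm}\label{handles}
Let $\Gamma$ be a group and $\iota:\mu_M\to\Gamma$ a homomorphism. Assume
that $\iota(\mu_M)$ lies in the commutator subgroup of $\Gamma$ and that
$\iota(\mu_f)$ is central. Then $B\iota$ factors up to homotopy as
\[
B\mu_M\to Y\xrightarrow{\ \varphi\ }B\Gamma,
\]
where $Y$ is a space for which $H^{2k}(Y)$ is cyclic of order $fM$ for all
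$k\ge2$.
\end{thm}
\begin{proof}
Write $\iota(\gamma)$ as a product of $h$ commutators. Let $\Sigma$ be the
compact oriented surface of genus $h$ with one boundary circle, which we
identify with $\partial D$. The chosen expression defines a homomorphism
$\rho:\pi_1(\Sigma)\to\Gamma$ which sends the boundary loop to
$\iota(\gamma)$. Replace $D$ by $\Sigma$ in (\ref{decomp}) and put
\[
Y:=\Ph_0\cup_{B\mu_f\times\partial\Sigma}(B\mu_f\times\Sigma).
\]
Since $\iota(\mu_f)$ is central, $(\xi,\alpha)\mapsto\iota(\xi)\rho(\alpha)$
is a homomorphism $\mu_f\times\pi_1(\Sigma)\to\Gamma$. By (\ref{gamma}) it
agrees on $\pi_1(B\mu_f\times\partial\Sigma)$ with
$\iota:\pi_1(\Ph_0)\to\Gamma$. Van Kampen's theorem gives a homomorphism
$\pi_1(Y)\to\Gamma$. Its classifying map $\varphi$ restricts to $B\iota$ on
$\Ph_0\simeq B\mu_M$.

It remains to compute the cohomology. Extend the identity of the boundary to
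a map $\Sigma\to D$. It has degree one and induces a map $\kappa:Y\to\Ph$
which is the identity on $\Ph_0$. By excision and the K\"unneth formula,
\begin{align*}
H^j(\Ph,\Ph_0)&=H^{j-2}(B\mu_f),\\
H^j(Y,\Ph_0)&=H^{j-2}(B\mu_f)\oplus H^{j-1}(B\mu_f)^{\oplus 2h},
\end{align*}
and $\kappa^*$ is the inclusion of the first summand. A finite cyclic group
has no integral cohomology in odd degrees. So $\kappa^*$ is bijective on
these relative groups for $j=2k$, and it is injective for $j=2k+1$. The five
lemma, applied to the long exact sequences of the two pairs, shows that
$\kappa^*:H^{2k}(\Ph)\to H^{2k}(Y)$ is an isomorphism. We conclude with
lemma \ref{cohP}.
\end{proof}

\begin{rem}
Exchanging a disc for a surface in this way is familiar from Quillen's plus
construction. For perfect $\Gamma$ one may think of $\varphi$ as a
substitute for a map $\Ph\to B\Gamma^+$.
\end{rem}

\subsubsection{The Euler class on $Y$}

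\begin{cor}\label{gain}
In the situation of theorem \ref{handles}, let $W$ be an oriented
representation of $\Gamma$ of dimension $2k\ge4$ on which $\mu_M$ acts
freely through $\iota$. Then $\varphi^*e(W)$ has order $fM$.
\end{cor}
\begin{proof}
By lemma \ref{cyclic} the restriction of $\varphi^*e(W)$ to $B\mu_M$ is not
divisible by $p$. Hence $\varphi^*e(W)$ is not divisible by $p$ in the
cyclic $p$-group $H^{2k}(Y)$, and so it is a generator.
\end{proof}

\section{Proof of the main theorem}

We now apply section \ref{sechandles} to $\SL_n(\Oh_F)$. This gives a lower
bound which covers the Euler class and the top Chern classes at the same
time. The class $c_2$ needs a short additional argument.

\subsection{The lower bound}

Fix $n\ge2$ and a prime $p$. As in lemma \ref{wlemma}, let $q$ be the
$p$-part of $w_n(F)$ and $p^a$ the number of $p$-power roots of unity in
$F$. Put $s:=v_p(n)$.

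\subsubsection{Elements of finite order}

\begin{lemma}\label{element}
Assume that $a\ge1$ and $s\ge1$. Put $f:=p^{\min(a,s)}$ and $M:=q/f$. Then
$f\mid M$, and there is $g\in\SL_n(\Oh_F)$ such that $g^{M/f}$ is a scalar
matrix of order $f$. In particular $g$ has order $M$, and $\langle g\rangle$
acts freely on every $V_v$.
\end{lemma}
\begin{proof}
The last assertion follows from the others, because the subgroup of order
$p$ of $\langle g\rangle$ then consists of scalars.

Suppose first that $p^a>2$. By lemma \ref{wlemma} ii) we have
$M=p^{\max(a,s)}$. Let $\zeta\in F$ be a primitive $p^a$-th root of unity.
If $s\le a$, take
\[
g:=\diag(\zeta,\ldots,\zeta,\zeta^{1-n}).
\]
Here $\xi:=\zeta^{M/f}$ has order $f=p^s$, so $\xi^n=1$ and $g^{M/f}$ is the
scalar $\xi$. If $s>a$, put $m:=M/f=p^{s-a}$ and let $g$ be the block sum of
$n/m$ copies of the companion matrix of $X^m-\zeta$. Then $g^m$ is the
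scalar $\zeta$, of order $f=p^a$. Each block has determinant
$(-1)^{m+1}\zeta$, which is a $p^a$-th root of unity, and $p^a$ divides the
number of blocks. So $\det g=1$.

Now suppose that $p^a=2$. Then $n$ is even, $f=2$, and $M=q/2\ge4$ by lemma
\ref{wlemma} iii). For $c\in\Delta_2$ we have
\[
(c^{n/2}-1)(c^{n/2}+1)\equiv0\pmod{2M}.
\]
One of the two factors is $\equiv2\pmod4$, so $c^{n/2}\equiv\pm1\pmod M$.
Let $\zeta$ be a primitive $M$-th root of unity and
$\theta:=\zeta+\zeta^{-1}$. The group $\Gal(F(\theta)/F)$ is the image of
$\Delta_2$ in the cyclic group $(\Z/M)^*/\{\pm1\}$, so its order $m$ divides
$n/2$. The ring $R:=\Oh_F[\theta]$ is free over $\Oh_F$ with basis
$1,\theta,\ldots,\theta^{m-1}$. The matrix
\[
g_0:=\begin{pmatrix}\theta&-1\\1&0\end{pmatrix}\in\SL_2(R)
\]
has the distinct eigenvalues $\zeta^{\pm1}$, so $g_0^{M/2}=-1$. As an
automorphism of $R^2\cong\Oh_F^{2m}$ it has determinant
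$\Norm_{F(\theta)/F}(1)=1$. We let $g$ be the block sum of $n/2m$ copies of
$g_0$.
\end{proof}

\subsubsection{Detection of the Euler class}

\begin{prop}\label{lower}
Let $W\ne0$ be a finite direct sum of representations $V_v$ of
$\Gamma=\SL_n(\Oh_F)$, with repetitions allowed. Let $t\ge1$ be an integer
with $t\,e(W)=0$.\\
i) If $a=0$ or $s=0$, then $q\mid t$.\\
ii) If $a\ge1$ and $s\ge1$, then $q/p^{\min(a,s)}$ divides $t$. If moreover
$\Gamma$ is perfect and $\dim W\ge4$, then $q\mid t$.
\end{prop}
\begin{proof}
We may assume that $q>1$.

Let $a=0$. Then $p$ is odd, so $\Gal(F(\mu_q)/F)$ is cyclic and its order
$m$ divides $n$. Let $\zeta$ be a primitive $q$-th root of unity.
Multiplication by $\zeta$ on $\Oh_F[\zeta]^{n/m}\cong\Oh_F^n$ is an element
$g\in\GL_n(\Oh_F)$ of order $q$. Its determinant is a $p$-power root of
unity in $F$, hence is $1$. As $g$ is a zero of the $q$-th cyclotomic
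polynomial, $\langle g\rangle$ acts freely on $W$ and $\dim W$ is even.
Lemma \ref{cyclic} gives $q\mid t$.

Let $a\ge1$ and $s=0$. Then $q=p^a$ by lemma \ref{wlemma}, so
$\mu_q\subset F$. We pull back along
\[
\mu_q\times\mu_q\to\Gamma,\qquad
(\alpha,\beta)\mapsto
\diag(\underbrace{\alpha,\ldots,\alpha}_{n-2},\beta,\alpha^{2-n}\beta^{-1}).
\]
Put $P(x,y):=x^{n-2}y\,((n-2)x+y)$. This polynomial is nonzero modulo $p$,
and so are its powers. If $q=2$, the top Stiefel--Whitney class of $W$ pulls
back to a power of $P$ in $H^*(\mu_2\times\mu_2,\F_2)=\F_2[x,y]$, so $t$ is
even. If $q>2$, then $F$ is totally imaginary and $W$ is complex. Let $x$
and $y$ be the pull-backs of one generator of $H^2(\mu_q,\Z)$ under the two
projections. The top Chern class of each $V_v$ pulls back to a multiple of
$P(x,y)$ by an integer prime to $p$. So $e(W)$ pulls back to a polynomial in
$x,y$ with some coefficient prime to $p$. By the K\"unneth formula the
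monomials $x^iy^j$ are part of a basis of the free $\Z/q$-module
$H^*(\mu_q\times\mu_q,\Z/q)$. Hence $q\mid t$, and i) is proved.

Let $a\ge1$ and $s\ge1$. Then $\dim W$ is even: if $p=2$ then $n$ is even,
and if $p$ is odd then $F$ is totally imaginary. Take $f$, $M$ and $g$ from
lemma \ref{element}, and choose an isomorphism
$\iota:\mu_M\to\langle g\rangle$. The group $\mu_M$ acts freely on $W$, so
$M\mid t$ by lemma \ref{cyclic}. The subgroup $\iota(\mu_f)$ consists of
scalars and is central. If $\Gamma$ is perfect and $\dim W\ge4$, corollary
\ref{gain} applies and shows that $fM=q$ divides $t$.
\end{proof}

\begin{cor}\label{lowercor}
Let $n\ge3$ and let $W$ be as in the proposition. Then every positive
integer which kills $e(W)$ is divisible by $w_n(F)$.
\end{cor}
\begin{proof}
The group $\Gamma$ is perfect by theorem \ref{perfect}. In case ii) of the
proposition, $\dim W$ is even and at least $n$, hence at least $4$. So we
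get $q\mid t$ for every prime $p$.
\end{proof}

\subsection{Completion of the proof}

\subsubsection{The Euler class}

Part a) of theorem \ref{main} follows from corollary \ref{upper} and from
corollary \ref{lowercor} with $W=V$.

For part c) let $n=2$. The order of $e_{F,2}$ divides $w_2(F)$ by corollary
\ref{upper}. For odd $p$ we have $s=0$, and for $p=2$ we have
$\min(a,s)=1$. So by proposition \ref{lower} the order is divisible by
$\frac12w_2(F)$. If $\SL_2(\Oh_F)$ is perfect, then $F\ne\Q$ and
$\dim V\ge4$. In this case the proposition shows that the order is $w_2(F)$.

\subsubsection{The Chern classes}

By theorem \ref{groth} the class $w_i(F)c_i(\sigma,N)$ is divisible by every
positive integer. It is therefore zero, by theorem \ref{fg}. It remains to
bound the order from below.

For $n\le N$, the restriction of $c_i(\sigma,N)$ to $\SL_n(\Oh_F)$ is
$c_i(\sigma,n)$. Moreover $c_i(\sigma,i)=\pm e(W)$, where $W=V_v$ if
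$\sigma$ defines a complex place $v$, and $W=V_v\oplus V_v$ if it defines a
real place $v$. For $i\ge3$ the claim now follows from corollary
\ref{lowercor}.

Finally let $i=2$ and $N\ge4$. Proposition \ref{lower} i) with $n=2$ shows
that the odd part of $w_2(F)$ divides the order. Let $q_2$ be the $2$-part
of $w_2(F)$. As $c^2+1\equiv2\pmod4$ for $c\in\Z_2^*$, the $2$-part of
$w_4(F)$ is $2q_2$. Apply lemma \ref{element} and theorem \ref{handles} with
$n=4$ and $p=2$. We obtain maps
\[
B\mu_M\to Y\xrightarrow{\ \varphi\ }B\SL_4(\Oh_F),
\qquad H^4(Y,\Z)\cong\Z/2q_2 .
\]
Here $M\ge4$, as one sees from the proof of lemma \ref{element}, and
$-1\in\mu_M$ acts on $\C^4$ by $-1$. So $\mu_4$ acts on $\C^4$ by characters
$z\mapsto z^{\epsilon_j}$ with $\epsilon_j=\pm1$. Since the determinant is
$1$, we have $\sum_j\epsilon_j\equiv0\pmod4$, and therefore
\[
\sum_{j<l}\epsilon_j\epsilon_l
=\frac12\Bigl(\bigl(\textstyle\sum_j\epsilon_j\bigr)^2-4\Bigr)
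\equiv2\pmod4 .
\]
Thus $\varphi^*c_2(\sigma,4)$ has nonzero restriction to
$H^4(\mu_4,\Z)=\Z/4$, and so it is not divisible by $4$ in $\Z/2q_2$. Its
order is then a multiple of $q_2$. This proves part b) and completes the
proof of theorem \ref{main}.\qed

\end{document}
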